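# Bootstrap percolation on the hypercube: from nucleation to mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $r$-neighbour bootstrap percolation a random set of vertices is initially active, and a vertex becomes active once $r$ of its neighbours are active. We study the critical probability $p_{\mathsf c}$ on the hypercube $Q_d$ when $r$ may grow with $d$. For fixed $r$ it is governed by rare droplets and is smaller than every power of $d$, while for $r\gg\log d$ it has recently been determined. We treat the range in between and show that the model changes phase at $r=(1+o(1))\log_2\log d$. Above this point we find $p_{\mathsf c}$ up to a factor $1+o(1)$. If also $r=o(\log d)$, it is given by the formula of Janson, Łuczak, Turova and Vallier for the random graph of the same degree. Below this point, $\log(1/p_{\mathsf c})$ equals $d^{1/2^{r-1}}$ up to a power of $\log d$.

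## 1. Introduction

Fix a graph and an integer $r\ge2$. Bootstrap percolation with threshold $r$ starts from a set $A$ of active vertices, the *seeds*, and repeatedly activates every vertex that has at least $r$ active neighbours. We write $[A]$ for the final active set and $A^*$ for its size, and say that $A$ *percolates* if $[A]$ contains every vertex. Let each vertex be a seed independently with probability $p$. The *critical probability* $p_{\mathsf c}$ is the value of $p$ for which $A$ percolates with probability $1/2$.

The model goes back to Chalupa, Leath and Reich [9], and two different mechanisms are known to determine $p_{\mathsf c}$. On grids of fixed dimension the mechanism is *nucleation*: a rare droplet forms somewhere and then takes over. See Aizenman and Lebowitz [1], Schonmann [17], Cerf and Manzo [8], Holroyd [12] and Balogh, Bollobás, Duminil-Copin and Morris [3]. On random graphs the mechanism is of *mean-field* type: the density of active vertices grows everywhere at once. See Balogh and Pittel [6] for random regular graphs. For the binomial random graph with $n$ vertices and mean degree $d$, where $r$ is fixed and $1\ll d\ll n^{1-1/r}$, Janson, Łuczak, Turova and Vallier [13] proved that the critical density of seeds for activating almost every vertex is asymptotic to

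$$\Bigl(1-\frac1r\Bigr)\Bigl(\frac{(r-1)!}{d^{\,r}}\Bigr)^{1/(r-1)}. \tag{1.1}$$

They also raised the question of growing $r$, prompted by work on grids of growing dimension.

On the hypercube $Q_d$ the two mechanisms compete. For $r=2$, Balogh and Bollobás [2] and Balogh, Bollobás and Morris [5] showed that $p_{\mathsf c}$ has order $d^{-2}2^{-2\sqrt d}$. The paper [5] poses the problem of finding $p_{\mathsf c}$ when the dimension and the threshold both vary, and conjectures that

$$p_{\mathsf c}=\exp\bigl(-\Theta(d^{1/2^{r-1}})\bigr)\qquad\text{for fixed } r. \tag{1.2}$$

This conjecture was recently proved in [7]. At the other end, Balogh, Bollobás and Morris [4] treated $r=d/2$, and Zhu [18] found the critical probability for $\log d\ll r\le(1-a)d$, with $a>0$ fixed. For the majority rule on large tori, see Koval and Peres [14]. These results leave open the range $1\ll r=O(\log d)$. In particular, they do not say where nucleation gives way to mean-field behaviour, or whether (1.1) is correct on the hypercube for any $r=o(\log d)$.

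We answer both questions. The change takes place at $r=(1+o(1))\log_2\log d$. Below this value, (1.2) persists up to logarithmic factors in the exponent. Above it, droplets play no role, and (1.1) is asymptotically exact as long as $r=o(\log d)$.

**Remark 1.1.** Several ideas are borrowed. The polynomials of Section 2 are a form of the method of Hambardzumyan, Hatami and Qian [10], who used it to reprove a theorem of Morrison and Noel [15] on smallest percolating sets. Merging nearby sets and stopping at a prescribed size comes from [1, 2]. Spending one unit of the threshold on each scale is the idea behind [8, 17]. Counting recorded histories is in the spirit of Moser and Tardos [16]. For fixed $r$, Theorem 3.2 is weaker than the result of [7], which we do not use, and we claim nothing new in that case.

Two problems remain. We do not determine $p_{\mathsf c}$ inside the window $r=(1+o(1))\log_2\log d$; we expect the change to occur at $\log_2\log d-\log_2\log\log d+O(1)$. We also do not consider grids $[n]^d$ with $n>2$.

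Section 2 reformulates the problem and Section 3 states the results. The proofs are outlined in Section 4 and occupy Sections 5–9.

### 1.1. Notation

Limits are taken as $d\to\infty$, and $d$ is always assumed large. Logarithms are natural unless a base is shown. We write w.h.p. for "with probability tending to 1", and $o_{\mathrm p}(1)$ for a quantity tending to 0 in probability.

The vertex set of $Q_d$ is $\{0,1\}^d$, with addition modulo 2 and unit vectors $e_i$. The edge $\{x,x+e_i\}$ has *direction* $i$. For a vertex set $X$, let $\Gamma(X)$ be the set of vertices with a neighbour in $X$, and let $Q(X)$ be the smallest subcube containing $X$. A *rooted set* is a set with one distinguished element. We use the edge-isoperimetric inequality [11] in the following form:

$$\text{a subgraph of } Q_d \text{ with } k \text{ vertices has average degree at most } \log_2k. \tag{1.3}$$

## 2. A reformulation with closed sets

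Call $W\subseteq Q_d$ *$k$-closed* if every vertex outside $W$ has at most $k$ neighbours in $W$. Then $[A]$ is the smallest $(r-1)$-closed set containing $A$. Subcubes are 1-closed, and an intersection of $k$-closed sets is $k$-closed. The union of a $k$-closed set and an $l$-closed set is $(k+l)$-closed. We may therefore regard the threshold as a budget, to be shared among several closed sets.

Polynomials supply many closed sets. Let $\mathcal P_j$ be the space of real polynomials of total degree at most $j$ in $z,y_1,\dots,y_d$. For $P\in\mathcal P_j$ and $x\in Q_d$ put

$$P_x(z):=P\bigl(z,(z-1)x_1,\dots,(z-d)x_d\bigr),$$

a polynomial in $z$ of degree at most $j$. For a subspace $I\subseteq\mathcal P_j$ let

$$V(I):=\{x: P_x=0\text{ for all }P\in I\}.$$

**Lemma 2.1.** *If $I\subseteq\mathcal P_j$, then $V(I)$ is $j$-closed.*

*Proof.* We have $P_x(i)=P_{x+e_i}(i)$. So if $x$ has $j+1$ neighbours in $V(I)$, then $P_x$ has $j+1$ roots for every $P\in I$, and $x\in V(I)$. ∎

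For $D\subseteq Q_d$, let $I|_D$ be the space of tuples $(P_x)_{x\in D}$ with $P\in I$. Thus $\dim\mathcal P_j|_D\le(j+1)|D|$. We write $\mathcal P_1I$ for the span of the products $\phi P$ with $\phi\in\mathcal P_1$ and $P\in I$. It contains $I$, and $V(\mathcal P_1I)=V(I)$.

## 3. Main results

Let $x_{\mathsf c}$ be the unique solution in $(0,1)$ of

$$x_{\mathsf c}\,e^{1-x_{\mathsf c}}=d^{-1/(r-1)},\qquad\text{and put}\qquad p_*:=\frac{(r-1)x_{\mathsf c}}{d}. \tag{3.1}$$

**Theorem 3.1.** *Fix $0<\varepsilon\le1/2$, and suppose that $(1+\varepsilon)\log_2\log d\le r\le\log^2d$.*

*(i) If $\varepsilon p_*\le p\le(1-\varepsilon)p_*$, then $A^*=(1+o_{\mathrm p}(1))|A|$.*

*(ii) If $p\ge(1+\varepsilon)p_*$, then w.h.p. $A^*=2^d$.*

*In particular, since $\varepsilon$ may be decreased, $p_{\mathsf c}\sim p_*$.*

Thus, as on the random graph, the process either stays close to its seeds or takes over the graph. The value $p_*$ has three regimes.

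- If $r\to\infty$ and $r=o(\log d)$, then $p_*\sim(r/e)\,d^{-r/(r-1)}$. By Stirling's formula this is asymptotic to (1.1).
- If $r\sim b\log d$, then $p_*\sim xr/d$, where $x\in(0,1)$ solves $x-1-\log x=1/b$.
- If $r\gg\log d$, then $p_*\sim r/d$. This overlaps the range of [18], which is why we stop at $r=\log^2d$.

The lower bound on $r$ in Theorem 3.1 is asymptotically best possible, by our second result.

**Theorem 3.2.** *If $d$ is large and $2\le r\le\log_2\log d-3$, then*

$$\tfrac1{10}\,d^{1/2^{r-1}}\le\log_2(1/p_{\mathsf c})\le d^{1/2^{r-1}}\log^4d .$$

If $r\le\log_2\log d-\log_2\log\log d$, then $d^{1/2^{r-1}}\ge\log^2d$. Since always $p_*\ge d^{-2}/e$, we obtain the location of the transition.

**Corollary 3.3.** *Fix $\varepsilon>0$ and let $2\le r\le\log^2d$. If $r\le(1-\varepsilon)\log_2\log d$, then $p_{\mathsf c}/p_*$ tends to 0 faster than every power of $d$. If $r\ge(1+\varepsilon)\log_2\log d$, then $p_{\mathsf c}/p_*\to1$.*

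## 4. Overview of the proofs

Let $x=dp/(r-1)<1$. A neighbour of a newly active vertex needs $r-1$ seeds among its other neighbours, which has probability roughly $(xe^{1-x})^{r-1}$. So a newly active vertex activates about $d(xe^{1-x})^{r-1}$ others, and $p_*$ is the point where this number equals 1. Above $p_*$ the density grows doubly exponentially, and this is easy to prove (Section 9).

Below $p_*$, tree-like growth is subcritical. However, $Q_d$ has $2^d$ vertices, so it contains very unlikely configurations, including large active subcubes, and we must show that none of them grows indefinitely. We cannot give away part of the threshold everywhere. Replacing $r$ by $r-1$ changes $p_*$ by a factor of about $d^{-1/r^2}$, which is not $1+o(1)$ when $r=O(\sqrt{\log d})$. We therefore treat three kinds of structure differently.

Sparse parts of the active set are followed vertex by vertex, with the true threshold.

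When a dense subgraph forms, we freeze it into a *blob* and activate a closed set around it. Nearby blobs are merged (Section 6). By an extremal result on polynomials (Proposition 5.1), each unit of the threshold allows us to nearly square the size of the blobs that we can handle. Hence about $\log_2\log d$ units suffice for all of them.

Once this process has built a structure of size $d^\eta$, for a small constant $\eta$, we stop and call that structure a *witness* (Section 7). Witnesses are collected into *clusters*, and each cluster is covered by an *envelope* (Lemma 5.2). An envelope costs $O(1)$ units and has so thin a boundary that it does not disturb the mean-field computation. We then restart with the envelopes active. A first moment calculation shows that no cluster grows beyond $O(d)$ vertices (Section 8).

## 5. Closed sets with small layers

**Proposition 5.1.** *Let $\Sigma\subseteq Q_d$ have size $m$, where $1\le m\le d^2$. Let $1\le s\le d$ and $\lambda_1,\dots,\lambda_{s-1}\ge\log d$. Then there are spaces $I_j\subseteq\mathcal P_j$ such that the sets $W_j=V(I_j)$ satisfy $W_1\subseteq\dots\subseteq W_s$, $\Sigma\subseteq W_s$, and*

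$$\log_2|W_1|\le\frac{(s+1)m}{\lambda_1\cdots\lambda_{s-1}},\qquad \log_2|W_{j+1}\setminus W_j|\le25\lambda_j\log d\quad(1\le j<s).$$

*Proof.* Put $w_s=1$ and $w_j=\lambda_jw_{j+1}$. Consider sequences of spaces $I_0=\mathcal P_0,I_1,\dots,I_s$ with $I_j\subseteq\mathcal P_1I_{j-1}$ and $I_s|_\Sigma=0$. Let $n_j$ be the codimension of $I_j$ in $\mathcal P_1I_{j-1}$, and choose a sequence minimizing

$$\Phi:=\sum_{j=1}^sw_jn_j .$$

Taking $I_j=\mathcal P_j$ for $j<s$ shows that the minimum is at most $(s+1)m$. The sets $W_j=V(I_j)$ increase, and $\Sigma\subseteq W_s$.

We have $\dim\mathcal P_1|_{W_1}\le n_1$. Setting $z=0$, we see that the 0/1 matrix whose rows are the points of $W_1$ has rank at most $n_1$. Hence $|W_1|\le2^{n_1}$, which gives the first bound.

Now fix $j<s$. For $D\subseteq W_{j+1}\setminus W_j$ put

$$a(D):=\dim I_j|_D,\qquad b(D):=\dim(\mathcal P_1I_j)|_D .$$

If $D\ne\emptyset$, then $1\le a(D)\le b(D)\le n_{j+1}\le(s+1)m$. We claim that

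$$b(D)\le\lambda_ja(D). \tag{5.1}$$

Replace $I_j$ by $I_j'=\{P\in I_j:P|_D=0\}$, and then replace $I_i$ by $I_i'=I_i\cap\mathcal P_1I'_{i-1}$ for $i=j+1,\dots,s$. This increases $n_j$ by $a(D)$. For $i>j$ the new value of $n_i$ is

$$\dim\bigl((\mathcal P_1I_{i-1}'+I_i)/I_i\bigr)\le n_i .$$

For $i=j+1$ it is at most $n_{j+1}-b(D)$, because $\mathcal P_1I_j'+I_{j+1}$ vanishes on $D$. Minimality of $\Phi$ gives (5.1).

Next, split $D$ into two parts $D'$ and $D''$ according to the value of a coordinate $i$. One of $y_i$ and $y_i-(z-i)$ vanishes on $D'$ and equals $\pm(z-i)$ on $D''$. Multiplying $I_j$ by it, we find a subspace of dimension $a(D'')$ in the kernel of the restriction $(\mathcal P_1I_j)|_D\to(\mathcal P_1I_j)|_{D'}$. Therefore

$$b(D)\ge b(D')+a(D''). \tag{5.2}$$

If $|D|\ge2$, some coordinate has both parts of size at least $|D|/(2d)$. Otherwise more than half of the points of $D$ would equal the coordinatewise majority vector.

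Let $h=\lceil2\lambda_j\rceil$ and suppose that $|D|\ge2^hd$. Split $D$ in this way $h$ times, always keeping the larger part. Each discarded part has at least $|D|/(2^hd)$ points. By (5.1) and (5.2), one of them, say $D''$, has $a(D'')\le a(D)/2$.

If $|W_{j+1}\setminus W_j|\ge(2^hd)^k$, we can repeat this $k$ times, and so $2^k\le(s+1)m$. Thus

$$\log_2|W_{j+1}\setminus W_j|\le(h+\log_2d)\bigl(1+\log_2((s+1)m)\bigr)\le5\lambda_j\cdot5\log d.\qquad∎$$

The next lemma provides the envelopes. Property (b) is the important one: it says that the boundary is seen in only a small fraction of the directions.

**Lemma 5.2.** *For every $0<\eta<1/10$ there is a constant $C_0$ such that, for large $d$, every nonempty set $\Sigma\subseteq Q_d$ with $|\Sigma|\le d^{1+\eta/10}$ is contained in a set $E$ with the following properties.*

*(a) $E$ is $C_0$-closed.*

*(b) Every $v\notin E$ has at most $\Delta:=d^{1-\eta/20}$ neighbours in $\Gamma(E)\setminus E$.*

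*(c) $\log_2|E|\le d^{\eta/2}$.*

*Proof.* Let $s=\lceil10/\eta\rceil$, $I=\{P\in\mathcal P_s:P|_\Sigma=0\}$ and $E_0=V(I)$. This set is $s$-closed. It lies in the set $W_s$ of Proposition 5.1, applied with every $\lambda_j=d^{\eta/5}$, so $\log_2|E_0|\le d^{\eta/4}$. Also $\dim\mathcal P_s|_{E_0}=\dim\mathcal P_s|_\Sigma$. Setting $z=0$, we conclude that

$$\text{the polynomials in }x_1,\dots,x_d\text{ of degree}\le4\text{ span a space of dimension}\le(s+1)|\Sigma|\text{ on }E_0. \tag{5.3}$$

Let $D_0=\lceil d^{1-\eta/10}\rceil$. Call a vertex $h$ *heavy* if there are $D_0$ points of $E_0$ at distance 1 or 2 from $h$ that differ from $h$ in pairwise disjoint sets of coordinates. We call these points the *petals* of $h$.

*Step 1. If $v\notin E_0$ and neither $v$ nor any neighbour of $v$ is heavy, then $v$ has at most $5sD_0$ neighbours in $\Gamma(E_0)\setminus E_0$.*

For each such neighbour $v+e_a$, choose $b=b(a)$ with $v+e_a+e_b\in E_0$. At most $s$ values of $b$ have $v+e_b\in E_0$. Each of them is chosen fewer than $D_0$ times, since $v+e_b$ is not heavy. The remaining pairs $\{a,b(a)\}$ form a graph of maximum degree at most $s$, since $E_0$ is $s$-closed. This graph has no matching of size $D_0$, so it has at most $2sD_0$ edges. Each edge accounts for at most two values of $a$.

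*Step 2. There is a set $J$ of at most $d^{\eta/3}$ coordinates such that, outside $J$, any two heavy vertices differ in at most 4 or in at least 15 coordinates.*

Start with $J=\emptyset$. While some pair of heavy vertices violates the conclusion, add to $J$ the coordinates in which they differ. Suppose that this happens $n=\lceil d^{\eta/4}\rceil$ times, with pairs $(h_i,h_i')$. Choose five of the coordinates added at step $i$, and put one of them in each of five classes $J_1,\dots,J_5$. For each $k$, the real vectors $h_i-h_i'$ restricted to $J_k$ form a triangular system, so they are linearly independent.

We choose heavy vertices $g_1,g_2,\dots$ in turn. Suppose that $g_1,\dots,g_l$ have been chosen and $5l<n$. On a given class $J_k$, their affine span contains both $h_i$ and $h_i'$ for at most $l$ indices $i$. So there is an $i$ for which this happens on no class. One of $h_i,h_i'$ then lies outside the span on at least three classes; call it $g_{l+1}$. Take three affine functions, one for each of these classes and depending only on its coordinates, that vanish at $g_1,\dots,g_l$ but not at $g_{l+1}$. Let $F_{l+1}$ be their product.

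A vertex within distance 2 of one of $g_1,\dots,g_l$ agrees with it on one of the three classes, so $F_{l+1}$ vanishes there. On the other hand, at least $D_0-5n$ petals of $g_{l+1}$ agree with $g_{l+1}$ on all five classes, and $F_{l+1}$ is nonzero at them. Multiplying $F_{l+1}$ by a suitable $x_a$ or $1-x_a$ isolates any one of these petals from the others. In this way we get a triangular system of at least $(n/5)(D_0-5n)$ polynomials of degree 4 that are independent on $E_0$. This contradicts (5.3), so $|J|\le14n\le d^{\eta/3}$.

*Step 3.* Measure distances ignoring the coordinates in $J$. By Step 2, being at distance at most 4 is an equivalence relation on the heavy vertices. Choose a representative of each class, and let $E_1$ be the set of vertices within distance 5 of a representative. Then $E_1$ contains all heavy vertices and their neighbours.

Every vertex is within distance 7 of at most one representative. So a vertex outside $E_1$ has at most 6 neighbours in $E_1$, and at most $|J|+7$ neighbours in $\Gamma(E_1)\setminus E_1$. Moreover $|E_1|\le d^2|E_0|\cdot2^{|J|}d^5$. The set $E=E_0\cup E_1$ satisfies (a)–(c) with $C_0=s+6$. ∎

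## 6. Blobs, and proof of the upper bound in Theorem 3.2

Fix an integer $K\le\log d$ and numbers $g\ge1$ and $1=\Lambda_1\le\dots\le\Lambda_{K+1}$. A rooted set $B$ has *level* $t$ if $\Lambda_t\le|B|<\Lambda_{t+1}$. A *layering* of such a set consists of disjoint, possibly empty, sets $L_1(B),\dots,L_t(B)\subseteq Q(B)$ whose union $L(B)$ contains $B$, such that for $1\le k\le t$

$$\log_2|L_k(B)|\le g\Lambda_k,\qquad L_k(B)\cup\dots\cup L_t(B)\text{ is }(t-k+1)\text{-closed}. \tag{6.1}$$

Proposition 5.1 produces layerings: we take

$$L_t=W_1\cap Q(B),\qquad L_{t-j}=(W_{j+1}\setminus W_j)\cap Q(B)\quad(1\le j<s), \tag{6.2}$$

and leave any remaining layers empty. Whenever layerings exist, we fix them so that translating a rooted set translates its layering.

Let $B$ and $B'$ be disjoint layered sets with $|B|\ge|B'|$, and let $t'$ be the level of $B'$. We call them *close* if $L(B')$ is within distance 4 of $L_k(B)$ for some $k\le t'$. In that case

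$$\dim Q(B\cup B')\le\dim Q(B)+\dim Q(B')+4. \tag{6.3}$$

Suppose that we are given a translation invariant family of rooted sets, called *pieces*. A *blob* is either a piece or the union of two close blobs, rooted at the root of the larger one.

**Lemma 6.1.** *If no two members of a family of disjoint layered blobs are close, then the union of their sets $L(B)$ is $K$-closed.*

*Proof.* Let $v$ lie outside the union, and let $B_1,\dots,B_l$ be the blobs for which $L(B_i)$ contains a neighbour of $v$. No two of them have the same level, since they would be close. Order them so that the levels satisfy $t_1>\dots>t_l$, and put $t_{l+1}=0$.

As $B_i$ and $B_{i+1}$ are not close, the neighbours of $v$ in $L(B_i)$ lie in layers $k>t_{i+1}$. By (6.1) there are at most $t_i-t_{i+1}$ of them. The total is at most $t_1\le K$. ∎

**Lemma 6.2.** *Suppose that every piece has at least $s_0$ points, and that for each $s$ at most $b^s$ pieces of size $s$ are rooted at 0. Then at most $(8b\,4^{gK}d^{5/s_0})^m$ blobs of size $m$ are rooted at 0.*

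*Proof.* There are at most $8^m$ choices for the binary tree of mergers together with the sizes of its leaves. There are at most $b^m$ choices for the shapes of the pieces.

Consider a merger in which the smaller blob $B'$ has level $t'$. The position of $B'$ relative to $B$ is determined by a point of $\bigcup_{k\le t'}L_k(B)$, a point of $L(B')$ and a displacement of length at most 4. This gives at most $K^24^{g\Lambda_{t'}}d^4\le 4^{g\Lambda_{t'}}d^5$ choices.

There are at most $m/s_0$ mergers in all. At most $m/\Lambda_t$ of them join two blobs that both have size at least $\Lambda_t$. So the sum of $\Lambda_{t'}$ over all mergers is at most $Km$, and the bound follows. ∎

*Proof of the upper bound in Theorem 3.2.* Put

$$h=d^{1/2^{r-1}}\log d,\qquad g=h\log^2d,\qquad K=r-1,\qquad \Lambda_t=h^{2^{t-1}-1}.$$

Then $\Lambda_{t+1}=h\Lambda_t^2$ and $\Lambda_{K+1}\ge d/h$.

Let $B$ have level $t$ and fewer than $d/h$ points. Apply Proposition 5.1 with $s=t$ and $\lambda_j=h\Lambda_{t-j}$. The product of the $\lambda_j$ is $\Lambda_t$. So $\log_2|W_1|\le(t+1)h\Lambda_t\le g\Lambda_t$, and the other layers satisfy $\log_2|L_k|\le25h\Lambda_k\log d\le g\Lambda_k$. Hence (6.2) is a layering.

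Let the pieces be single vertices, and let $p=2^{-\ell}$ with $\ell=h\log^3d$. Since $gK=o(\ell)$, Lemma 6.2 shows that the expected number of blobs of size $m$ contained in $A$ is at most $2^{d-\ell m/2}$. So w.h.p. $A$ contains no blob with at least $d/h$ points.

In that case, start from the single seeds and merge close pairs as long as possible. By Lemma 6.1, $[A]$ lies in the union of the final sets $L(B)$. By (6.3), $|L(B)|\le2^{4|B|}$. The expected size of the union is therefore at most $2^d\sum_{m\ge1}2^{4m-\ell m/2}=o(2^d)$, and w.h.p. $A$ does not percolate. ∎

## 7. The process in a fixed background

In this section and the next, $r$ and $p$ are as in Theorem 3.1(i). Let $\eta=\varepsilon/100$, and take $C_0$ and $\Delta$ from Lemma 5.2. Fix an integer $\alpha$ with $2(3/4)^\alpha\le\eta/10$. Put

$$N_0=\lceil d^\eta\rceil,\qquad M=(r+1)^2N_0=d^{\eta+o(1)},\qquad K=\lceil\log_2\log d\rceil+4 .$$

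### 7.1. Dense pieces

A *piece* now means a rooted set of at most $M$ points that is the vertex set of a connected subgraph of $Q_d$ with minimum degree at least $\alpha$.

**Lemma 7.1.** *Every piece $P$ satisfies $|P|\ge2^\alpha$ and $\dim Q(P)\le\eta|P|/10$.*

*Proof.* The first bound is (1.3). For the second, keep each direction independently with probability $1/2$, and delete the edges of the subgraph in all other directions. Let $c$ be the number of components that remain, and let $\deg'$ denote the remaining degree.

Some $c-1$ deleted edges reconnect the graph, and every deleted direction of $Q(P)$ must occur among them. Hence $\dim Q(P)\le2\,\mathbb Ec$. By (1.3) and convexity, each component $C$ satisfies $\sum_{v\in C}2^{-\deg'(v)}\ge1$. So

$$\mathbb Ec\le\sum_{v\in P}\mathbb E\,2^{-\deg'(v)}\le(3/4)^\alpha|P| .\qquad∎$$

We consider only blobs with at most $M$ points, and use the parameters

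$$g=\sqrt{\log d},\qquad \Lambda_t=g^{t-1}\ \ (t\le5),\qquad \Lambda_t=g^{2+2^{t-5}}\ \ (t\ge6).$$

Then $\Lambda_{K+1}>M$. No set has level 5, since $\Lambda_5=\Lambda_6$. By Lemma 7.1, (6.3) and induction, every blob satisfies

$$\dim Q(B)\le|B|-4. \tag{7.1}$$

Layerings exist. If the level is $t\le4$, take $L_t(B)=Q(B)$ and leave the other layers empty; by (7.1), $\log_2|Q(B)|<g\Lambda_t$. If $t\ge6$, use (6.2) with $s=t-4$ and $\lambda_j=\Lambda_{t-j}/g^2$. These numbers are at least $\log d$, and their product is $\Lambda_{t+1}/\Lambda_t$. So Proposition 5.1 gives (6.1).

To specify a piece of size $s$ rooted at 0, choose its at most $\eta s$ directions. Then specify each further point by an earlier point and one of these directions. This gives at most $(d+1)^{\eta s}M^{2s}\le d^{4\eta s}$ pieces. Since $gK=o(\log d)$ and $5\cdot2^{-\alpha}\le\eta/4$, Lemma 6.2 shows that

$$\text{at most }d^{5\eta m}\text{ blobs of size }m\text{ are rooted at }0. \tag{7.2}$$

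### 7.2. The process

A *background* is a set $Z$ that satisfies (a) and (b) of Lemma 5.2. Given $A$ and a background $Z$, we run a process that maintains the following objects:

- a set $X$ of *activated* vertices, disjoint from $A\cup Z$;
- a subgraph $G$ of $Q_d$ with vertex set $X\cup(A\setminus Z)$;
- a family of disjoint blobs, and *links* from activated vertices to blobs;
- the smallest $K$-closed set $Y$ containing all the blobs.

Vertices of $G$ outside $Y$ are called *live*. Initially $X=\emptyset$ and there are no edges, blobs or links. Each round has three steps, and all choices are arbitrary.

1. Choose $v\notin A\cup X\cup Y\cup Z$ with at least $r$ neighbours in $A\cup X\cup Y\cup Z$. Call $r$ of these neighbours its *parents*, and add $v$ to $X$. Join $v$ in $G$ to each live parent. For each parent in $Y\setminus Z$, add a link from $v$ to a blob $B$ with that parent in $L(B)$.
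2. If the live vertices span a subgraph of $G$ with minimum degree at least $\alpha$, choose a connected one. Make its vertex set a new blob, and update $Y$.
3. While two blobs are close, replace them by their union. Links to either blob become links to the union.

The blob needed in step 1 exists, because $Y\subseteq\bigcup_BL(B)$ by Lemma 6.1. The process ends if step 1 is impossible.

For a vertex $u$ of $G$, let $R(u)$ be the smallest set that contains $u$ and has the following property: with each of its vertices, it contains that vertex's component in $G$, the blob containing it (if any), and all blobs to which it is linked. We interrupt the process as soon as some $R(u)$ contains at least $N_0$ activated vertices. This set $U=R(u_0)$, where we may take $u_0$ activated, is then called a *witness*.

Step 1 enlarges a set $R(u)$ by at most $v$ and $r$ of the previous such sets. Step 2 changes no $R(u)$, and one merger adds at most two previous sets. So a witness has $N$ activated vertices, where $N_0\le N\le(r+1)N_0$, and at most $(r+1)N\le M$ vertices in all. For the same reason no blob ever has more than $M$ points.

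**Lemma 7.2.** *At every moment, any set $T$ of live vertices spans at most $\alpha|T|$ edges of $G$. For an arbitrary set $T$ of vertices of $G$, the number of edges of $G$ inside $T$ plus the number of links from $T$ is at most $(K+\alpha)|T|$.*

*Proof.* Between rounds, the live vertices span no subgraph of minimum degree at least $\alpha$. Indeed, by induction any such subgraph in step 2 contains the new vertex $v$, and $v$ then ceases to be live. So any set $T$ of live vertices spans at most $(\alpha-1)|T|$ edges between rounds, and at most $\alpha|T|$ during a round.

For the second statement, group the vertices of $T$ by the round in which they entered $Y$, with the live vertices as the last group. Edges are created only between live vertices. So by the first statement each group spans at most $\alpha$ edges per vertex.

Now fix $u\in T$ and consider the last moment at which $u$ is live. Its neighbours in $G$ from earlier groups lie in $Y$ at that moment, and so do the parents responsible for its links. These vertices are distinct, because a parent of the latter kind was already in $Y$ when $u$ was activated. Since $Y$ is $K$-closed, there are at most $K$ of them. ∎

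**Lemma 7.3.** *If the process ends without finding a witness, then*

$$A^*\le(1+o(1))|A|+|Z|+O(K2^d/d^2).$$

*Proof.* The final set $A\cup X\cup Y\cup Z$ is $(r-1)$-closed, so it contains $[A]$. Each vertex of $X\setminus Y$ has at most $K+C_0$ neighbours in $Y\cup Z$. Hence at least $r-K-C_0$ of its parents are still live. By Lemma 7.2,

$$(r-K-C_0)|X\setminus Y|\le\alpha\bigl(|X\setminus Y|+|A|\bigr).$$

As $r-K\to\infty$, this gives $|X\setminus Y|=o(|A|)$.

To bound $|Y|$, consider the blobs of one level. Their sets $L(B)$ are at mutual distance at least 5. So the points $y+e_a+e_b$ are all distinct, where $y\in L(B)$ and $\{a,b\}$ is a pair of directions not used by $Q(B)$. Summing over levels gives $|Y|\le K2^d/\binom{d-M}2$. ∎

### 7.3. Exploring a witness

Let $U=R(u_0)$ be a witness, with set of activated vertices $X_U$, and let $N=|X_U|$. Let $S_0$ be the set of seeds in $U$ that have degree at least 2 in $G$. We call $X_U\cup S_0$ the *skeleton*. It contains every blob in $U$. The other vertices of $U$ are seeds of degree 1, which we call *pendant*.

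We discover the skeleton as follows. First discover the blob containing $u_0$, or just $u_0$ if there is no such blob. Then process the discovered vertices in order of discovery, using a fixed order within each blob. To process $u$:

- first discover, one at a time, all undiscovered blobs $B\subseteq U$ for which $Q(B)$ is within distance 2 of $u$;
- then discover, one at a time, all undiscovered skeleton vertices joined to $u$ in $G$.

By the definition of $R(u_0)$, the whole skeleton is discovered. Call a vertex *free* if it is discovered in the second way and lies outside the subcube $Q^*$ spanned by the previously discovered vertices. All other skeleton vertices are *tied*. By (7.1), we always have $\dim Q^*\le M$.

Let $n_{\mathrm t}$ be the number of tied vertices, and let $n_{\mathrm z}$ be the number of free activated vertices in $\Gamma(Z)$. Put $K':=K+\alpha+C_0+1$.

**Lemma 7.4.** *There are at most $2N$ free seeds, and the number of pendant seeds is at least*

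$$(r-1)N-|S_0|-K'n_{\mathrm t}-C_0n_{\mathrm z}. \tag{7.3}$$

*Proof.* We use three observations.

(1) *A free vertex $v$ has exactly one earlier neighbour.* Indeed, if $v$ is discovered from $u$, then $u$ is its only neighbour in the 1-closed set $Q^*$.

(2) *A free vertex $v$ has no links.* A parent responsible for a link lies in $Q(B)$ for a blob $B\subseteq U$, and it is within distance 2 of $u$. So $B$ was discovered before $v$, and that parent lies in $Q^*$. It must then be $u$. But $u$ is joined to $v$ in $G$, so $u$ was not in $Y$ when $v$ was activated, a contradiction.

(3) *Every skeleton vertex $w$ has at most two earlier free neighbours.* Once two neighbours of $w$ are discovered, $w$ lies in $Q^*$. A third neighbour that is free has $w$ as its only neighbour in $Q^*$, so it is discovered from $w$ and comes after $w$.

A free seed has at least two activated neighbours in $G$, and by (1) one of them comes later. So (3) gives the first statement.

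Let $n_{\mathrm f}$ be the number of free vertices, so that $n_{\mathrm f}+n_{\mathrm t}=N+|S_0|$. There are $rN$ pairs consisting of a vertex of $X_U$ and one of its parents. Each pair gives a pendant seed, an edge of the skeleton, a link, or a parent in $Z$. We bound the last three kinds.

- By (1), at most $n_{\mathrm f}$ skeleton edges have a free later endpoint.
- By (3), at most $2n_{\mathrm t}$ skeleton edges join a tied vertex to an earlier free one.
- By (2) and Lemma 7.2, the edges between tied vertices and all the links together number at most $(K+\alpha)n_{\mathrm t}$.
- At most $C_0(n_{\mathrm t}+n_{\mathrm z})$ pairs have the parent in $Z$.

Subtracting these from $rN$ gives (7.3). ∎

## 8. Proof of Theorem 3.1(i)

Put

$$\mu=dp,\qquad q=\frac p{1-p},\qquad \kappa=\frac{r-1}{\mu},\qquad \beta=\frac{\varepsilon^2}{40},\qquad m_0=\frac{2d}\beta .$$

By (3.1), $1<\kappa\le(e/\varepsilon)\,d^{1/(r-1)}$. In particular $p\ge d^{-1-o(1)}$. The lower bound on $r$ gives

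$$\kappa^{C_0}=d^{o(1)},\qquad \kappa^{K'}\le d^{1/(1+\varepsilon)+o(1)}. \tag{8.1}$$

The function $xe^{1-x}$ increases on $(0,1)$, and $\mu/(r-1)\le(1-\varepsilon)x_{\mathsf c}$. Hence

$$\kappa^{-(r-1)}e^{r-1-\mu}\le d^{-1}\bigl((1-\varepsilon)e^{\varepsilon}\bigr)^{r-1}\le d^{-1}e^{-\varepsilon^2(r-1)/2}. \tag{8.2}$$

### 8.1. Clusters

For each rooted set $\Sigma$ with at most $m_0$ points, fix an *envelope* $E(\Sigma)$ as in Lemma 5.2, compatibly with translations. Every envelope has at most $\mathcal V:=2^{d^{\eta/2}}$ points.

We build a family of disjoint rooted sets, called *clusters*. Starting with the empty family, we repeat the following.

(A) If the envelopes of two clusters are within distance 4, replace these clusters by their union, rooted at one of the two roots.

(B) Otherwise the union $Z$ of the envelopes is a background. Run the process of Section 7.2 from the beginning. If it finds no witness, stop. If it finds a witness $U=R(u_0)$, put $S_U:=(A\cap\Gamma(X_U))\setminus Z$. Form a new cluster, rooted at $u_0$, from $X_U\cup S_U$ and all clusters whose envelopes meet $\Gamma(X_U)$.

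We abort if a cluster with more than $m_0$ points is formed. The construction terminates, since (A) decreases the number of clusters and (B) adds points that were in no cluster.

The *history* of a cluster is defined recursively. After (A), it consists of the two previous histories and the root. After (B), it consists of $u_0$, $X_U$, $S_U$ and the histories of the absorbed clusters. A history is *admissible* if it arises for some $A$ and some choices in the construction. The family of admissible histories is translation invariant. Define the *weight* of a history $H$ by

$$w(H):=\prod_U(qe^\beta)^{|S_U|}\,e^{(\beta-(1-\beta)\mu)|X_U|},$$

where the product is over the witnesses in $H$.

**Lemma 8.1.** *An admissible history $H$ of a cluster with $m$ points arises with probability at most $e^{-\beta m}w(H)$.*

*Proof.* Let $X$ and $S$ be the unions of the sets $X_U$ and $S_U$ in $H$. All these sets are disjoint, and $m=|X|+|S|$. Let $F$ be the union, over the witnesses $U$ in $H$, of the sets $\Gamma(X_U)\setminus(S_U\cup Z)$, with $Z$ the background in which $U$ was found. The history determines $F$, since every envelope meeting $\Gamma(X_U)$ belongs to an absorbed cluster. If $H$ arises, then $S\subseteq A$ and $F\cap A=\emptyset$.

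Consider $v\in X_U$. At most $C_0+\Delta$ neighbours of $v$ lie in $Z\cup\Gamma(Z)$, and $Z$ contains the activated vertices of all earlier witnesses. At most $2M$ neighbours of $v$ are adjacent to another vertex of $X_U$. The remaining neighbours number at least $(1-\beta)d$. They lie in $F\cup S$, and they are different for different $v$.

Hence $|F|\ge(1-\beta)d|X|-|S|$, and the probability is at most

$$p^{|S|}(1-p)^{|F|}\le q^{|S|}e^{-(1-\beta)\mu|X|}=e^{-\beta m}w(H).\qquad∎$$

### 8.2. Counting histories

**Lemma 8.2.** *The total weight of the admissible histories rooted at 0 is at most $e^{-N_0/2}$.*

*Proof.* We use induction on the depth of the recursion. Let $T$ be the total weight of the histories rooted at 0 of depth at most $h$, and assume that $T\le e^{-N_0/2}$. We bound the total weight for depth at most $h+1$.

Histories ending with (A) contribute at most $d^4\mathcal V^2T^2$. We show that those ending with (B) contribute at most $2e^{-N_0}$. Since $(d^4\mathcal V^2+2)e^{-N_0}\le e^{-N_0/2}$, this will complete the induction.

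*The code.* Explore the last witness $U$ as in Section 7.3, and record the exploration as a sequence of instructions. The first instruction gives $u_0=0$ or its blob. While a vertex $u$ is processed, the possible instructions are:

1. reveal the history, including the position, of an absorbed cluster whose envelope is within distance 2 of $u$;
2. reveal a blob, and say which of its points are seeds;
3. reveal a tied neighbour of $u$, and say whether it is a seed;
4. reveal a free seed adjacent to $u$;
5. reveal a free activated neighbour of $u$ outside $\Gamma(Z)$;
6. reveal a free activated neighbour of $u$ in $\Gamma(Z)$;
7. finish with $u$.

Instruction 1 is used first, whenever there is such a cluster that has not yet been revealed. There is at most one such cluster, since the envelopes are at mutual distance at least 5. Every absorbed cluster is revealed at some point. So the code and the set $S':=S_U\setminus S_0$ together determine the history.

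*Summing over $S'$.* Fix the code. It determines the number $k$ in (7.3). The set $S'$ lies in $\Gamma(X_U)$ and contains the pendant seeds, so $|S'|\ge k$ by Lemma 7.4. Since $\kappa>1$,

$$\sum_{S'}(qe^\beta)^{|S'|}\le\kappa^{-k}(1+\kappa qe^\beta)^{dN}\le\kappa^{-k}\exp\bigl((r-1)e^{2\beta}N\bigr).$$

Note that $\kappa qe^\beta\le2r/d$. Thus the histories with this code have total weight at most the product of the weights of the absorbed histories, times

$$a^N\,(2r/d)^{|S_0|}\,\kappa^{K'n_{\mathrm t}+C_0n_{\mathrm z}}. \tag{8.3}$$

Here, by (8.2) and the choice of $\beta$,

$$a:=\kappa^{-(r-1)}\exp\bigl((r-1)e^{2\beta}+\beta-(1-\beta)\mu\bigr)\le d^{-1}e^{-\varepsilon^2r/3}.$$

*Distributing the weight.* Let $n_{\mathrm s}\le2N$ be the number of free seeds. Multiply (8.3) by $e^{N-N_0}(100r)^{2N-n_{\mathrm s}}$, which is at least 1. Give each skeleton vertex an extra factor 2, and compensate by giving each instruction 7 the weight $1/2$. Since $r\to\infty$,

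$$a':=2e(100r)^2a=o(1/d).$$

The resulting bound is $e^{-N_0}$ times a product of factors attached to the instructions. By (8.1), each tied vertex, whether in a blob or not, has a factor at most

$$\max(a',4r/d)\,\kappa^{K'}\le d^{-\varepsilon/2}.$$

Given any initial part of a code, the total weight of the possible next instructions of each type is bounded as follows.

1. A given history has at most $d^2\mathcal V$ possible positions. The total is at most $d^2\mathcal VT=o(1)$.
2. A blob of size $m$ and given shape has at most $d^22^m$ positions, by (7.1), and $2^m$ labellings. Also $m\ge2^\alpha$, so $d^2\le d^{\eta m}$. By (7.2), the total is at most $\sum_{m\ge1}d^{7\eta m-\varepsilon m/2}=o(1)$.
3. The vertex lies in $Q^*$, so the total is at most $2Md^{-\varepsilon/2}=o(1)$.
4. The total is at most $d\cdot2(2r/d)/(100r)=1/25$.
5. The total is at most $da'=o(1)$.
6. The vertex lies in $\Gamma(E)\setminus E$, where $E$ is the unique envelope within distance 2 of $u$. This envelope belongs to an absorbed cluster, so it has already been revealed, and $u\notin E$. By Lemma 5.2(b) and (8.1), the total is at most $\Delta\kappa^{C_0}a'=o(1)$.
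7. The weight is $1/2$.

The first instruction is bounded as in types 2 and 3. So at each step the total is at most $2/3$. The sum over all codes is therefore at most $e^{-N_0}\sum_{l\ge1}(2/3)^l=2e^{-N_0}$. ∎

*Proof of Theorem 3.1(i).* By Lemmas 8.1 and 8.2, the construction aborts with probability at most $2^de^{-\beta m_0}=o(1)$. If it does not abort, it ends with a background $Z$ in which the process finds no witness. By the same lemmas, the expected size of this $Z$ is at most $2^d\mathcal Ve^{-N_0/2}$, which is $o(p2^d)$.

We also have $K/d^2=o(p)$ and $|A|=(1+o_{\mathrm p}(1))p2^d$. Lemma 7.3 now gives $A^*=(1+o_{\mathrm p}(1))|A|$. ∎

## 9. Proofs of Theorem 3.1(ii) and the lower bound in Theorem 3.2

*Proof of Theorem 3.1(ii).* Let $k=\lceil\log_2\log d\rceil+6$. Choose disjoint sets of directions $J_1,\dots,J_k$, with $|J_1|\ge(1-\varepsilon/4)d$. Let the other sets have a common size $D\sim\varepsilon d/(5k)$ that is divisible by $r$.

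Put $A_0=A$, and let $A_i$ be the set of vertices that have at least $r$ neighbours in $A_{i-1}$ in the directions $J_i$. Then $A_i\subseteq[A]$. The event $v\in A_{i-1}$ depends only on the subcube through $v$ with directions $J_1\cup\dots\cup J_{i-1}$. These subcubes are disjoint for the vertices $v+e_a$ with $a\in J_i$. So the probabilities $\rho_i:=\mathbb P(v\in A_i)$ satisfy

$$\rho_0=p,\qquad \rho_i=\mathbb P\bigl(\operatorname{Bin}(|J_i|,\rho_{i-1})\ge r\bigr).$$

We use the standard fact that a binomial variable with mean at least $r$ is at least $r$ with probability at least $1/2$.

We claim that $D\rho_i\ge r$ for some $1\le i\le k-3$. Let $y=(1+\varepsilon/2)x_{\mathsf c}$, so that $|J_1|p\ge ry$. If $y\ge1$, then $\rho_1\ge1/2$ and the claim holds. If $y<1$, then

$$ye^{1-y}\ge e^{c}\,x_{\mathsf c}e^{1-x_{\mathsf c}},\qquad c:=\log(1+\varepsilon/2)-\frac{\varepsilon}{2+\varepsilon}>0 .$$

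Since $r^2=o(d)$, Stirling's formula gives

$$\rho_1\ge(1+o(1))(2\pi r)^{-1/2}(ye^{1-y})^r\ge e^{cr/2}\,d^{-r/(r-1)}.$$

Write $u_i=\rho_i\,d^{r/(r-1)}$. Suppose that $D\rho_i<r$. Splitting $J_{i+1}$ into $r$ equal groups, and asking for one success in each, gives $\rho_{i+1}\ge(D\rho_i/(2r))^r$. Equivalently,

$$u_{i+1}\ge\Bigl(\frac{u_iD}{2rd}\Bigr)^r .$$

Here $2rd/D=O(r^2)$, while $u_1\ge e^{cr/2}$. So $u_{i+1}\ge u_i^2$ as long as $D\rho_i<r$. Since $u_i\le d^2$, the claim follows.

For this $i$ we have $\rho_{i+1}\ge1/2$. Chernoff's bound then gives $1-\rho_{i+2}\le e^{-D/16}$, and hence

$$1-\rho_{i+3}\le2^De^{-D^2/32}\le4^{-d}.$$

A union bound shows that w.h.p. $A_{i+3}=Q_d$. ∎

The last proof uses the nucleation argument behind the conjecture (1.2) of [5]. We include it because we need constants that do not depend on $r$.

*Proof of the lower bound in Theorem 3.2.* Let $p=2^{-\ell}$ with $\ell=\frac1{10}d^{1/2^{r-1}}$. The assumption on $r$ gives $\ell\ge e^{16}/10>64$. Let $f_j(k)$ be the probability of percolation in $Q_k$ with threshold $j\ge1$. Put $k_1=\ell$ and $k_{j+1}=10k_j^2$, so that $k_j\ge8^{j+1}$ and $10k_r=d$. We show by induction on $j$ that

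$$f_j(k)\ge2^{-k_j}\quad(k\ge0),\qquad 1-f_j(k)\le2^{-k^2/8^j}\quad(k\ge8k_j). \tag{9.1}$$

For $j=1$ this follows from $f_1(k)=1-(1-p)^{2^k}$.

Assume (9.1) for $j$. If one half of a cube is active, the threshold in the other half is lowered by one. So $f_{j+1}(k+1)\ge f_{j+1}(k)f_j(k)$, and therefore

$$f_{j+1}(k)\ge p\prod_{i<k}f_j(i)\ge2^{-\ell-k_j(8k_j+1)-1}\ge2^{-k_{j+1}}.$$

Now let $k\ge8k_{j+1}$, and divide $Q_k$ into $2^b$ parallel copies of $Q_a$, where $a=\lceil k/2\rceil$ and $b=k-a$. Suppose that every copy percolates internally with threshold $j$, and that some copy does so with threshold $j+1$. Then the activity spreads from copy to copy, and $Q_k$ percolates with threshold $j+1$. Hence

$$1-f_{j+1}(k)\le2^{b-a^2/8^j}+\exp(-2^{b-k_{j+1}})\le2^{-k^2/8^{j+1}}.$$

This proves (9.1). Taking $j=r$ and $k=d$ gives $f_r(d)>1/2$, so $p_{\mathsf c}\le2^{-\ell}$. ∎
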